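# A Minimum Principle for Parallel Primal-Dual Set and Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the time, processor and operation bounds for the deterministic parallel covering algorithm of Khuller, Vishkin and Young. The algorithm terminates for an obvious reason: in each round, the vertex with the least weight per edge is exhausted. We show that nearly the same observation, applied to a subset of the edges, makes the hypergraph halve in size at regular intervals. All three bounds follow from this halving.

## 1 Introduction

Khuller, Vishkin and Young [11] gave a parallel primal-dual algorithm that approximates minimum-weight set cover within a factor of $r/(1-\epsilon)$. Their main theorem says that it runs in $O(r\ln^2 m\,\ln\frac1\epsilon)$ time on $M/\ln^2 m$ EREW-PRAM processors, and so performs $O(rM\ln\frac1\epsilon)$ operations. The instance has $m$ elements, each in at most $r$ sets, and the set sizes total $M$. Weighted vertex cover is the case $r=2$.

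We reprove this theorem for the same algorithm, with arbitrary weights and arbitrary $r$. The proof has two steps. First, a set of edges containing a fixed fraction of the edges at each of its vertices cannot last long, because its least weight-to-degree ratio falls geometrically. Second, a set of edges with no such subset is small, because it can be removed one vertex at a time.

### 1.1 Related Work

Hochbaum [8] obtained the factor $r$ from a maximal solution to the dual packing problem, and Bar-Yehuda and Even [3] found such a solution in linear time. The algorithm of [11] finds a nearly maximal one in parallel.

The closest earlier work is the analysis in [11], which is the only proof of the full theorem that we know. It assigns each edge to a vertex that limits its growth. It then bounds the resulting drop in a potential, the degree-weighted sum of the logarithms of the normalized residual weights. A recurrence for the potential, followed by a separate argument for the last rounds, bounds the time. A telescoping sum bounds the operations. For ordinary graphs, [11] also sketches an explanation using the "good vertex" lemma of Israeli and Itai [9] and Alon, Babai and Itai [1], and notes that this route gives weaker bounds for hypergraphs.

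Later results concern other algorithms. Koufogiannakis and Young [12] remove the $\epsilon$ by using randomization. Dhulipala, Dinitz, Łącki and Mitrović [6] achieve linear work for unweighted instances, also with randomization. Ben-Basat, Even, Kawarabayashi and Schwartzman [4] give a deterministic algorithm that needs fewer rounds. Their round bound depends on the maximum degree, so multiplying it by $M$ does not give the operation count above.

We borrow two elementary ideas. The fact that a vertex with the least weight per edge is exhausted is used, for example, by Åstrand and Suomela [2]. The removal process in Lemma 3 is the textbook way to find a subgraph of large minimum degree [7, Proposition 1.2.2]. Our contribution is Lemma 2, which lets these two ideas replace the potential argument.

### 1.2 Problem Definitions

We use the notation of [11]. The input is a hypergraph $G=(V,E)$ with weights $w(v)\ge0$ and a parameter $0<\epsilon<1$. There are $m\ge3$ edges, each containing between $1$ and $r$ vertices, and no isolated vertices. Edges may repeat. The *size* of a hypergraph is the sum of its edge sizes, which is also the sum of its degrees. The size of $G$ is $M$.

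For a set $F$ of edges, $F(v)$ is the set of those containing $v$, and $F$ *touches* $v$ if $F(v)\neq\emptyset$. A function applied to a set denotes the sum of its values there.

A *cover* is a set of vertices meeting every edge. A *packing* is a function $p\ge0$ on the edges with $p(E(v))\le w(v)$ for all $v$. We seek a light cover and a heavy packing. To express set cover in these terms, make each set a vertex, and make each element an edge consisting of the sets that contain it.

Inside $O(\cdot)$, we read $\ln\frac1\epsilon$ as $\max\{1,\ln\frac1\epsilon\}$, since otherwise the bounds would vanish as $\epsilon\to1$.

## 2 Reduction to Nearly Maximal Packing

The approximation guarantee is not needed for the complexity bounds. We recall its proof from [11], which extends [3, 8].

**Lemma 1.** *If $p$ is a packing and $C=\{v:p(E(v))\ge(1-\epsilon)w(v)\}$ is a cover, then both are within a factor of $r/(1-\epsilon)$ of optimal.*

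**Proof.** Any packing $p'$ and cover $C'$ satisfy $p'(E)\le\sum_{v\in C'}p'(E(v))\le w(C')$. On the other hand, $(1-\epsilon)w(C)\le\sum_{v\in C}p(E(v))\le r\,p(E)$. ∎

## 3 The Algorithm

The algorithm of [11] starts from $p=0$. Write $w_p(v)=w(v)-p(E(v))$ for the *residual weight* of $v$, and $d_p(v)$ for the number of remaining edges at $v$. While edges remain, the algorithm performs the following *round*.

1. Each vertex $v$ with $d_p(v)>0$ *offers* $w_p(v)/d_p(v)$ to each of its remaining edges.
2. Each remaining edge $e$ raises $p(e)$ by the least offer it receives.
3. Each vertex with $w_p(v)\le\epsilon\,w(v)$ is deleted, together with its edges.

No vertex loses more than it offers, so $p$ stays a packing. At the end the deleted vertices form a cover, and Lemma 1 applies.

**The cost of a round.** We use one standard fact [5, 10]. On an EREW-PRAM with $P$ processors, the prefix sums of $N$ items under an associative operation take $O(N)$ operations and $O(N/P+\ln(2P))$ time. The same holds for prefix sums taken separately within consecutive groups of items. In particular, every item can learn the sum, minimum or OR of its group.

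The hypergraph is given in the usual cross-linked form. Its incidences $(v,e)$ are listed in two arrays, one grouped by vertex and one by edge, and the two copies of each incidence point to each other.

In a round, sums by vertex give the degrees, and minima by edge give the increases. Sums by vertex then give the new residual weights, and ORs by edge identify the deleted edges. Finally, prefix sums give the surviving entries their new positions, which the two copies exchange to repair their pointers. The pointers form a bijection, so passing values between the arrays causes no conflicts. With $P\le M$ processors, a round that starts at size $N$ therefore takes

$$O(N)\text{ operations}\qquad\text{and}\qquad O(N/P+\ln M)\text{ time.}\tag{1}$$

## 4 Complexity Analysis

**Main Theorem** ([11])**.** *On an EREW-PRAM with $M/\ln^2m$ processors, the algorithm runs in $O(r\ln^2m\,\ln\frac1\epsilon)$ time and performs $O(rM\ln\frac1\epsilon)$ operations.*

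In the next two lemmas, fix a moment at which a round is about to begin. Let $d(v)$ be the degree of $v$ at that moment. These numbers stay fixed, so $d_p(v)\le d(v)$ from then on.

**Lemma 2 (Minimum Principle).** *Let $0<\alpha\le1$, and let $F$ be a nonempty set of remaining edges with $|F(v)|\ge\alpha\,d(v)$ at every vertex it touches. If $(1-\alpha)^j\le\epsilon$, then some edge of $F$ is deleted within $j$ rounds.*

**Proof.** Suppose that all of $F$ survives $j$ rounds, and follow the quantity

$$\mu=\min\{\,w_p(v)/d(v)\;:\;F\text{ touches }v\,\}.$$

In each round, every offer to an edge of $F$ is at least $\mu$. A vertex $v$ attaining the minimum therefore loses at least $\alpha\,d(v)\,\mu=\alpha\,w_p(v)$. So each round multiplies $\mu$ by at most $1-\alpha$.

After $j$ rounds, $\mu$ is at most $\epsilon$ times its starting value $\mu_0$. The vertex $u$ that now attains the minimum has

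$$w_p(u)\le\epsilon\,\mu_0\,d(u)\le\epsilon\,w(u).$$

Thus $u$ has been deleted, and with it an edge of $F$, a contradiction. ∎

Let $k=\lceil2r\ln\frac1\epsilon\rceil$.

**Lemma 3 (Halving).** *In any $k$ consecutive rounds, the size and the number of edges both fall by at least half.*

**Proof.** Take $\alpha=1/(2r)$, so that $(1-\alpha)^k\le\exp(-\alpha k)\le\epsilon$. Let $N=\sum_vd(v)$ be the starting size, and let $F$ consist of the edges that survive the $k$ rounds.

While $F$ is nonempty, Lemma 2 supplies a vertex $v$ with $0<|F(v)|<\alpha\,d(v)$. Remove $F(v)$ from $F$ and repeat. No vertex is chosen twice, so there were at most $\sum_v\alpha\,d(v)=N/(2r)$ survivors.

The survivors therefore have size at most $N/2$. They also number at most half the starting edges, of which there were at least $N/r$. ∎

**Time.** By Lemma 3, the number of rounds is

$$T\le k\,(1+\log_2m).$$

Also $T\le m$, since Lemma 2 with $\alpha=j=1$ and $F$ the set of all remaining edges shows that every round deletes an edge.

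The logarithmic terms in (1) total $O(T\ln M)$, where $M\le rm$. If $r\le m$, then $T\ln M=O(k\ln^2m)$. If $r>m$, then $T\ln M\le2m\ln r\le2r\ln m$, because $x/\ln x$ increases for $x\ge3$. In both cases

$$T\ln M=O\!\left(r\ln^2m\,\ln\tfrac1\epsilon\right).$$

**Operations.** By Lemma 3, the sizes at the starts of the rounds sum to at most

$$k\,(M+M/2+M/4+\cdots)=2kM.$$

By (1), there are $O(rM\ln\frac1\epsilon)$ operations.

**Processors.** Take $P=\lfloor M/\ln^2m\rfloor$, which lies between $1$ and $M$. Summing (1) over the rounds gives running time

$$O(kM/P+T\ln M)=O\!\left(r\ln^2m\,\ln\tfrac1\epsilon\right).$$

This proves the Main Theorem. ∎

### 4.1 The Intuition

The case $\alpha=1$ of Lemma 2 is the obvious termination argument: the least offer in the hypergraph is accepted by every edge that receives it, so the vertex making it loses everything. If we look only at $F$, the vertex with the least ratio still loses an $\alpha$ fraction. This may be a different vertex in every round, but the minimum falls regardless. Edges outside $F$ can only make it fall faster. We freeze the degrees because the actual offers may rise when edges are deleted.

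This is why the proof never has to ask which vertex limits which edge, or to add up the progress of different vertices. It follows one vertex per round, and its only count is a sum of degrees. It uses no potential sum and no separate argument for the last rounds, and it is the same for graphs and hypergraphs. The price is a constant: our bound on $T$ exceeds the bound $(1+r\ln\frac1\epsilon)(1+\ln m)$ of [11] by a factor of less than three.

### 4.2 Rounding the Offers

To avoid fractions, [11] scales positive integer weights so that $w(v)\ge m/\epsilon$ and rounds each offer down. Our proof covers this version too.

A remaining vertex has $w_p(v)>\epsilon\,w(v)\ge m\ge d_p(v)$, so rounding at most halves its offer. Lemma 2 then holds under the condition $(1-\alpha/2)^j\le\epsilon$, and Lemma 3 holds with $k=\lceil4r\ln\frac1\epsilon\rceil$. The bound $T\le m$ also persists, because a vertex making the least rounded offer is left with less than $d_p(v)\le\epsilon\,w(v)$ and is deleted. The rest of the analysis is unchanged.

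## References

[1] N. Alon, L. Babai and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7, 1986.

[2] M. Åstrand and J. Suomela. Fast distributed approximation algorithms for vertex cover and set cover in anonymous networks. *SPAA*, 2010.

[3] R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. *J. Algorithms* 2, 1981.

[4] R. Ben-Basat, G. Even, K. Kawarabayashi and G. Schwartzman. Optimal distributed covering algorithms. *DISC*, 2019. arXiv:1902.09377.

[5] G. E. Blelloch. *Vector Models for Data-Parallel Computing.* MIT Press, 1990.

[6] L. Dhulipala, M. Dinitz, J. Łącki and S. Mitrović. Parallel set cover and hypergraph matching via uniform random sampling. arXiv:2408.13362, 2024.

[7] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.

[8] D. S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. *SIAM J. Computing* 11, 1982.

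[9] A. Israeli and A. Itai. A fast and simple randomized parallel algorithm for maximal matching. *Information Processing Letters* 22, 1986.

[10] J. JáJá. *An Introduction to Parallel Algorithms.* Addison-Wesley, 1992.

[11] S. Khuller, U. Vishkin and N. Young. A primal-dual parallel approximation technique applied to weighted set and vertex cover. *J. Algorithms* 17(2):280–289, 1994. arXiv:cs/0205037.

[12] C. Koufogiannakis and N. E. Young. Distributed algorithms for covering, packing and maximum weighted matching. *Distributed Computing* 24:45–63, 2011.
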